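\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Av}{\on{Av}}
\newcommand{\Oblv}{\on{Oblv}}
\newcommand{\Vect}{\on{Vect}}
\newcommand{\HCh}{\on{HCh}}
\newcommand{\pind}{\on{pind}}
\newcommand{\St}{\on{St}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\im}{\alpha_{\mathrm{im}}}
\renewcommand{\mod}{\on{-mod}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
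\newcommand{\sH}{\mathscr{H}}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{pro}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[subsubsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Steinberg--Whittaker localization via matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Campbell and Dhillon. One identifies categories of affine Harish-Chandra bimodules with affine Hecke categories, and the other identifies categories of modules for an affine Lie algebra with Steinberg--Whittaker D-modules. The proof covers all integral weights, regular or singular, at all noncritical integral levels. Each side of the localization theorem is generated by one Iwahori-equivariant object, and it suffices to compare the maps from this object to its Weyl group translates. For the Lie algebra, these are computed by a weight estimate in the cohomology of a Verma module, which works equally at positive and negative level.
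\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} For a semisimple Lie algebra, Harish-Chandra bimodules with generalized infinitesimal characters can be described by highest weight or Whittaker modules, and by sheaves on flag varieties \cite{BG}, \cite{BB}, \cite{MS}. I.~Frenkel and Malikov \cite{FM} asked for an affine version of this theory, where at a noncritical level there are no infinitesimal characters. Campbell and Dhillon \cite{CD} supplied one, using the action of the loop group on the category of modules. They identified their categories of bimodules with affine Hecke categories by means of a localization theorem, which extends that of Kashiwara--Tanisaki \cite{KT} to singular weights.

\subsection{} This paper gives a more direct proof of both results. We first state them, and then describe the argument and its sources.

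\subsection{Affine Harish-Chandra bimodules and localization}

\subsubsection{} Let $G$ be the loop group of an almost simple, simply connected group. Let $B$ be an Iwahori subgroup, $N$ its prounipotent radical, and $W$ the affine Weyl group. At an integral level, the renormalized category $\fg\mod$ of modules for the affine Lie algebra is acted on by the convolution category $D(G)$.

Let $\chi$ be a dot orbit of $W$ on the integral weights of a noncritical integral level. Following \cite{CD}, write $\fg\mod_\chi$ for the $D(G)$-submodule generated by a Verma module $M_\mu$ with $\mu\in\chi$. We check in Lemma \ref{l:orbit} that $\mu$ does not matter. For a second such orbit $\phi$, possibly of another level, set
\[
\HCh_{\chi,\phi}:=(\fg\mod_\chi\otimes\,\fg\mod_\phi)^G .
\]

\subsubsection{}\label{sss:defs} The orbit $\chi$ contains a unique $\lambda$ for which $\lambda+\rho$ is dominant or antidominant. Its stabilizer is a finite parabolic subgroup $W_J$. Call a character $\psi\colon N\to\mathbb{G}_a$ \emph{associated} to $\chi$ if it is inflated from a generic character for the Levi subgroup of type $J$. A pinning singles out one such $\psi$.

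The \emph{Steinberg module} $\St_\psi\subset D(G/N,\psi)$ is the submodule generated by the $B$-equivariant objects. The \emph{Steinberg--Whittaker invariants} of a $D(G)$-module $\sC$ are
\[
\sC^{N,\psi,\s}:=\Hom_G(\St_{-\psi},\sC)\ \subset\ \Hom_G(D(G/N,-\psi),\sC)\simeq\sC^{N,\psi},
\]
where the inclusion is precomposition with the right adjoint of $\St_{-\psi}\subset D(G/N,-\psi)$. For the right action of $G$ on $D(G)$, this category is denoted by $D(G/N,\psi,\s)$.

The following are Theorems 1.4.2 and 1.5.2 of \cite{CD}.

\begin{theo}\label{t:hch}
Let $\psi$ and $\omega$ be associated to $\chi$ and $\phi$. There are canonical equivalences
\[
\HCh_{\chi,\phi}\simeq D\big((N,\psi,\s)\backslash G/(N,-\omega,\s)\big)\simeq\fg\mod_\phi^{N,\psi}.
\]
The first carries the semi-infinite tensor product of bimodules to convolution.
\end{theo}

\begin{theo}\label{t:loc}
Let $\psi$ be associated to $\chi$. There is a canonical $D(G)$-equivariant equivalence
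\[
\fg\mod_\chi\simeq D(G/N,\psi,\s).
\]
\end{theo}

We prove them together with their analogues for a connected reductive group.

\subsection{Theorem \ref{t:loc} via matrix coefficients}

\subsubsection{} A cyclic unitary representation of a group is determined by the function $g\mapsto(v,gv)$. If $v$ is fixed by a subgroup, one need only know this function on double cosets. Proposition \ref{p:criterion} is a categorical version. An equivariant functor is fully faithful on the submodule generated by a compact $B$-equivariant object $c$, provided that the image of $c$ is compact and the functor preserves the complexes
\[
\Hom(c,\dot wc),\qquad w\in W .
\]

The Steinberg module is generated by one object $\Delta$, supported on the parahoric subgroup of type $J$. Convolution with an explicit Whittaker module sends $\Delta$ to a shift of $M_\lambda$. For $w\in W_J$, the comparison of matrix coefficients reduces to the fact that both objects have only scalar endomorphisms. For $w\notin W_J$, the objects $\Delta$ and $\dot w\Delta$ have disjoint supports. So what remains is to show that
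\begin{equation}\label{e:key}
\Hom_{\fg\mod}(M_\lambda,\dot wM_\lambda)\simeq0\qquad\text{for }w\notin W_J .
\end{equation}
This follows by inspecting the weights of a Chevalley--Eilenberg complex.

\begin{re}
The argument of \cite[\S\S3--7]{CD} is the only earlier proof of the singular affine case known to us. It first embeds $D(G/B)\otimes_{D(B\backslash G/B)}\sC^B$ into $\sC$ by a monadicity argument, in the manner of \cite{BGO}. It then proves the maximally singular case, and shows that parabolic induction of categorical representations commutes with Borel invariants. Finally it identifies $\fg\mod_\chi$ with an induced module, using intertwining functors and an irreducible Verma module, and reaches positive level by duality.

Here the criterion and \eqref{e:key} replace these steps. We form no tensor products over Hecke categories, use no intertwining functors, and need no irreducibility statement. Duality for $\fg\mod$ enters only in the passage to bimodules.
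\end{re}

\begin{re}
Several ingredients are borrowed. The definitions and the formal route from Theorem \ref{t:loc} to Theorem \ref{t:hch} are from \cite{CD}, and the Levi calculation in Lemma \ref{l:image} adapts the one in \cite[\S5]{CD}. As explained in \cite{CD}, testing localization on Iwahori-equivariant objects goes back to E.~Frenkel--Gaitsgory, and the approach through convolution with a Verma module is due to Raskin. Lemma \ref{l:adj} is a form of \cite[Proposition 22.10.1]{FG1}. The description of Whittaker sheaves on Schubert cells is standard, cf.\ \cite{BY}. Our use of the Casimir operator follows Casselman--Osborne \cite{CO} and Garland--Lepowsky \cite{GL}. Calculations akin to Proposition \ref{p:weights} are familiar from the theory of twisted Verma modules, cf.\ \cite{AL}.
\end{re}

\subsection{Organization of the paper} Section \ref{s:prelim} lists the foundational facts we assume. Section \ref{s:cyclic} proves the criterion. Sections \ref{s:verma} and \ref{s:steinberg} study the two cyclic objects. We prove Theorem \ref{t:loc} in Section \ref{s:loc} and Theorem \ref{t:hch} in Section \ref{s:bimod}.

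\section{Preliminaries and notation}\label{s:prelim}

We work over an algebraically closed field $k$ of characteristic zero. Categories are presentable dg-categories, functors are continuous, and $\Hom$ between objects is a complex. Generation of a category means generation under colimits and shifts.

\subsection{Groups and weights}

\subsubsection{} The group $G$ is either (i) connected reductive, or (ii) the loop group of an almost simple, simply connected group. Fix a pinning, with Borel or Iwahori subgroup $B=T\ltimes N$. Write $\alpha_i$ and $\check\alpha_i$ for the simple roots and coroots, and $\dot w\in G(k)$ for a lift of $w\in W$.

In case (i), $\fg$ is the Lie algebra of $G$. In case (ii), a level $m\in\mathbb{Z}$ determines a central extension of $G$ by $\mathbb{G}_m$, split over $B$. We write $\fg$ for its Lie algebra, and consider only modules on which the central generator $\mathbf1$ acts as the identity. We always assume $m+h^\vee\neq0$, where $h^\vee$ is the dual Coxeter number.

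A \emph{weight} is a character of $T$, together with a level in case (ii). We use the Kac--Moody conventions for $\rho$ and for the actions $w\mu$ and $w\cdot\mu=w(\mu+\rho)-\rho$.

\subsubsection{}\label{sss:extremal} Call $\lambda$ \emph{extremal} if the integers $\langle\lambda+\rho,\check\alpha_i\rangle$ are all nonnegative or all nonpositive. Let $J$ be the set of $i$ for which this integer vanishes. By \cite[Propositions 3.12 and 5.8]{Kac}, the dot stabilizer of such a $\lambda$ is $W_J$, and every dot orbit contains an extremal weight. In case (ii) it is unique, and $W_J$ is finite because $m+h^\vee\ne0$. In case (i) there is one of each sign, and we regard a choice of either as part of the datum of the orbit.

Write $P=L\ltimes N_P$ for the standard parabolic or parahoric of type $J$, with $T\subset L$. Put $B_L=B\cap L$ and $N_L=N\cap L$, and let $w_J$ be the longest element of $W_J$. An associated character $\psi$ factors through $N_L$, and is nontrivial on exactly the root subgroups $\alpha_j$, $j\in J$.

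\subsection{Categorical representations} References for this material are \cite{Ber} and \cite[Appendix D]{Gai}.

\subsubsection{} Write $\Hom_G$ for the category of $D(G)$-equivariant functors. Continuous adjoints of equivariant functors are again equivariant \cite[Lemma D.4.4]{Gai}. If $\sC$ is dualizable, then $\Hom_G(\sC,\sD)\simeq(\sC^\vee\otimes\sD)^G$.

Let $K$ be an affine subgroup whose prounipotent radical has finite codimension. Then $\Oblv\colon\sC^K\to\sC$ has a continuous right adjoint $\Av^K$, which identifies coinvariants with invariants. In particular its image generates $\sC^K$. The functor $\Oblv\circ\Av^K$ is convolution with the constant D-module $k_K$. If $K$ is prounipotent, $\Oblv$ is fully faithful. The same holds after twisting by an additive character. We usually omit $\Oblv$ from the notation.

Consequently $D(G/B)$ corepresents $\sC\mapsto\sC^B$, and $D(G/N,\psi)$ corepresents $\sC\mapsto\sC^{N,-\psi}$. We denote the tautological generators of these two modules by $\delta$ and $\delta_\psi$.

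\subsubsection{}\label{sss:cells} The Bruhat decomposition shows that $D(G/B)^B$ and $D(G/N,\psi)^B$ are generated by $*$-extensions from the cells $B\dot wB=B\dot wN$. On one cell we have D-modules on the classifying stack of a stabilizer, twisted by $\psi$ in the second case. These are generated by the direct image of a point. Therefore:
\begin{enumerate}
\item The objects $\Av^B(\dot w\delta)$, for $w\in W$, generate $D(G/B)^B$.
\item In $D(G/N,\psi)^B$, the cell of $w$ contributes $\Vect$ if $\psi$ is trivial on the prounipotent group $N\cap\dot w^{-1}B\dot w$, and zero otherwise. The first case occurs exactly when $w\alpha_j<0$ for all $j\in J$, that is, when $w=uw_J$ with $u$ minimal in $uW_J$. Then $\Av^B(\dot w\delta_\psi)$ is the $*$-extension of a line, and these objects generate $D(G/N,\psi)^B$.
\end{enumerate}

\subsection{Lie algebra representations} References for this material are \cite[\S\S22--23]{FG2}, \cite[\S9]{R1} and \cite[Appendix A]{R2}.

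\subsubsection{} The $D(G)$-module $\fg\mod$ is compactly generated, and its bounded below part is the bounded below derived category of smooth modules. Points of $G$ act on modules by twisting through the adjoint action. Maps out of a module induced from a compact open subalgebra are computed by continuous Lie algebra cohomology. The Verma modules are compact generators of $\fg\mod^B$, and for a $B$-integrable module $X$ one has
\[
\Hom_{\fg\mod^B}(M_\mu,X)\simeq C^*(\fn,X)_\mu ,
\]
where the subscript denotes a weight space.

\subsubsection{} Let $\fl$ be the Levi subalgebra of $\fg$ corresponding to $L$; in case (ii) it includes $\mathbf1$. The statements above hold for the $D(L)$-module $\fl\mod$, whose Verma modules we denote by $M^L_\mu$. The category $\fl\mod^L$ is the derived category of the semisimple category of integrable $\fl$-modules.

Parabolic induction of modules $\pind\colon\fl\mod\to\fg\mod$ is $D(P)$-equivariant, as observed in \cite[\S2.5]{CD}. Indeed, Lie algebra modules are weakly equivariant D-modules on the group. Restriction along a homomorphism is given by forgetting weak equivariance and then pulling back, so it is equivariant. The functor $\pind$ is a restriction followed by the left adjoint of a restriction.

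\subsubsection{}\label{sss:duality} The next facts are used only in Section \ref{s:bimod}. Semi-infinite homology is a perfect $G$-invariant pairing between modules of levels $m$ and $-m-2h^\vee$ \cite{AG}, \cite[\S9]{R1}. Under it, the functional $\Hom_{\fg\mod}(M_\mu,-)$ corresponds to $M_{-\mu-2\rho}$ tensored with a graded line, by Shapiro's lemma \cite[Lemma 9.8]{Dh}. In case (i) the same holds with ordinary Lie algebra homology.

\section{Cyclic modules and matrix coefficients}\label{s:cyclic}

Let $\sC$ be a $D(G)$-module. Write $\langle c\rangle$ for the submodule generated by an object $c$, and $\sC^\gen$ for the submodule generated by all $B$-equivariant objects. The latter is generated as a category by the objects $\sF\star c$, with $\sF\in D(G/B)$ compact and $c\in\sC^B$.

\subsection{The adjoint of convolution}

\begin{lem}\label{l:adj}
If $\sF\in D(G/B)$ is compact, then $\sF\star-\colon\sC^B\to\sC$ has a continuous right adjoint $R_\sF$. This adjunction commutes with $D(G)$-equivariant functors.
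\end{lem}

\begin{proof}
Write $\pi\colon G/B\to\on{pt}$. The functor is the composition
\[
\sC^B\xrightarrow{\sF\boxtimes-}D(G/B)\otimes\sC^B\simeq D(G)\underset{D(B)}\otimes\sC^B\xrightarrow{\Oblv}D(G)\underset{D(B)}\otimes\sC\simeq D(G/B)\otimes\sC\xrightarrow{\pi_*}\sC,
\]
where the second equivalence is the shearing $(g,x)\mapsto(gB,gx)$. The three arrows have continuous right adjoints induced by $\Hom(\sF,-)$, $\Av^B$ and $\pi^!$. The first is continuous as $\sF$ is compact, and the last is right adjoint to $\pi_*$ as $G/B$ is ind-proper. Each of the three adjunctions commutes with equivariant functors.
\end{proof}

\begin{cor}\label{c:orth}
An equivariant functor $\sC\to\sD$ carries $\sC^\gen$ into $\sD^\gen$, and the right orthogonal of $\sC^\gen$ into that of $\sD^\gen$.
\end{cor}

\begin{proof}
The first claim is clear. An object $X$ is right orthogonal to $\sC^\gen$ if and only if $R_\sF X\simeq0$ for all compact $\sF$, and this condition is preserved.
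\end{proof}

\subsection{Cyclic modules}

\begin{lem}\label{l:cyclic}
Let $c\in\sC^B$ be compact.
\begin{enumerate}
\item The objects $\sF\star c$, for compact $\sF\in D(G/B)$, generate $\langle c\rangle$ and are compact in $\sC$. Hence the inclusion of $\langle c\rangle$ has a continuous equivariant right adjoint $p$.
\item Suppose $\sC$ is compactly generated, and put $c^\vee=\Hom_\sC(c,-)\in\sC^\vee$. The evaluation pairing restricts to an equivariant equivalence $\langle c^\vee\rangle\simeq\langle c\rangle^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{l:adj}. For (2), precomposition with $p$ embeds $\langle c\rangle^\vee$ as a submodule of $\sC^\vee$. As a category, it is generated by the functionals $\Hom_\sC(\sF\star c,-)$. It contains $c^\vee$, so it remains to see that these functionals lie in $\langle c^\vee\rangle$.

Let $\sH\in D(G)^B$ be the image under $R_\sF$ of the monoidal unit of $D(G)$. Applying Lemma \ref{l:adj} to the equivariant functor $-\star X\colon D(G)\to\sC$ gives
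\[
\Hom_\sC(\sF\star c,X)\simeq\Hom_{\sC^B}(c,\sH\star X).
\]
The right side makes sense for any $\sH\in D(G)^B$, and is continuous in $\sH$. So we may assume $\sH=\Av^B\sG$. The functional is then $X\mapsto c^\vee(\sG\star X)$, which lies in $\langle c^\vee\rangle$.
\end{proof}

\begin{pro}\label{p:criterion}
Let $F\colon\sC\to\sD$ be equivariant. Suppose that $c\in\sC^B$ and $Fc\in\sD^B$ are compact, and that for all $w\in W$ the map
\begin{equation}\label{e:coef}
\Hom_\sC(c,\dot wc)\to\Hom_\sD(Fc,\dot wFc)
\end{equation}
is an isomorphism. Then $F$ restricts to an equivalence $\langle c\rangle\simeq\langle Fc\rangle$.
\end{pro}

\begin{proof}
For $\sH\in D(G/B)^B$, consider the map
\begin{equation}\label{e:hecke}
\Hom_{\sC^B}(c,\sH\star c)\to\Hom_{\sD^B}(Fc,\sH\star Fc).
\end{equation}
Both sides are continuous in $\sH$, and for $\sH=\Av^B(\dot w\delta)$ the map is \eqref{e:coef}. By Section \ref{sss:cells}(1), it is always an isomorphism.

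Now let $\sF,\sG\in D(G/B)$ be compact. Apply Lemma \ref{l:adj} to $F$ and to $-\star c\colon D(G/B)\to\sC$. It identifies
\[
\Hom_\sC(\sF\star c,\sG\star c)\to\Hom_\sD(\sF\star Fc,\sG\star Fc)
\]
with \eqref{e:hecke} for $\sH=R_\sF\sG$. So $F$ maps a set of compact generators of $\langle c\rangle$ fully faithfully onto a set of compact generators of $\langle Fc\rangle$.
\end{proof}

\section{A Verma module and its translates}\label{s:verma}

\subsection{Independence of the highest weight} We first check that $\fg\mod_\chi$ is well defined.

\begin{lem}\label{l:orbit}
For any weight $\mu$ and simple reflection $s_i$, one has $\langle M_\mu\rangle=\langle M_{s_i\cdot\mu}\rangle$.
\end{lem}

\begin{proof}
We may assume $\langle\mu+\rho,\check\alpha_i\rangle>0$. In this proof only, let $L$ be the Levi subgroup of type $\{i\}$. There is a nonsplit exact sequence
\[
0\to M^L_{s_i\cdot\mu}\to M^L_\mu\to V\to0,
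\]
with $V$ simple and integrable. Let $X$ be either Verma module. We claim that $\Hom_{\fl\mod}(V,X)\neq0$. For $M^L_{s_i\cdot\mu}$, this holds as the sequence is nonsplit. For $M^L_\mu$, the Ext group in top degree is $(V^*\otimes M^L_\mu)_\fl$ by Poincar\'e duality, and this surjects onto $(V^*\otimes V)_\fl\neq0$.

By semisimplicity, a shift of $V$ is a direct summand of $\Av^LX=k_L\star X$. Hence $\pind V$ lies in both $\langle M_\mu\rangle$ and $\langle M_{s_i\cdot\mu}\rangle$. Applying $\pind$ to the exact sequence finishes the proof.
\end{proof}

\subsection{The weight estimate} Fix an extremal weight $\lambda$, and write $w\fn=\on{Ad}_{\dot w}\fn$.

\begin{pro}\label{p:weights}
The $w\lambda$ weight space of $H^*(w\fn,M_\lambda)$ vanishes if $w\notin W_J$. If $w\in W_J$, it is a line in degree $\ell(w)$.
\end{pro}

\begin{proof}
In case (ii), adjoin the degree derivation to obtain the Kac--Moody algebra $\fg^e$, with Cartan subalgebra $\ft^e$. Extend $\lambda$ to $\ft^e$ by zero on the derivation, so that $M_\lambda$ is a $\fg^e$-module. In case (i), put $\fg^e=\fg$ and $\ft^e=\ft$. Let $\Phi_+$ be the set of positive roots and $Q_+$ the monoid it generates. Put $\nu=\lambda+\rho$. We use that
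\[
\sum_{\alpha>0,\ w^{-1}\alpha<0}\alpha=\rho-w\rho .
\]

\emph{Step 1: it suffices to consider the $\ft^e$-weight $w\lambda$.} This concerns only case (ii). There the weight space in the statement is the sum of the $\ft^e$-weight spaces $w\lambda+n\im$, where $\im$ is the basic imaginary root.

The Casimir operator $\Omega$ is a natural endomorphism of smooth $\fg^e$-modules, and acts on $M_\lambda$ by $(\nu,\nu)-(\rho,\rho)$ \cite[\S\S2.5--2.6]{Kac}. In its defining formula, interchange the two factors of $e_{-\alpha}e_\alpha$ for the finitely many $\alpha>0$ with $w^{-1}\alpha<0$. This gives the same formula with $\Phi_+$ and $\rho$ replaced by $w\Phi_+$ and $w\rho$. So on $w\fn$-invariants, $\Omega$ acts as the element $\Omega_w\in U(\ft^e)$ given by
\[
\Omega_w(\mu)=(\mu+w\rho,\mu+w\rho)-(\rho,\rho).
\]
Restriction to $w\fn$ preserves injective smooth modules, since induction is exact. Hence $H^*(w\fn,-)$ is a universal $\delta$-functor on smooth $\fg^e$-modules. Its endomorphisms $\Omega$ and $\Omega_w$ agree in degree zero, and therefore in all degrees.

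If $w\lambda+n\im$ occurs in $H^*(w\fn,M_\lambda)$, we deduce that
\[
(\nu,\nu)=(w\nu+n\im,w\nu+n\im)=(\nu,\nu)+2n(m+h^\vee).
\]
As the level is noncritical, $n=0$.

\emph{Step 2: a bound on the weights.} Write $\fn^-=\fu\oplus\fv$, where $\fu=\fn^-\cap w\fn$ has dimension $\ell(w)$ and $\fv$ is the sum of the other negative root spaces. Then $w\fn=\fu\oplus(\fn\cap w\fn)$. The complex of continuous cochains is $\bigwedge(w\fn)^*\otimes M_\lambda$. Its $\ft^e$-weight spaces are finite dimensional, since all but finitely many weights of $(w\fn)^*$ are negative roots.

Filter the complex by PBW degree in $M_\lambda$ minus cohomological degree. In the associated graded differential, the bracket term disappears, $\fn\cap w\fn$ acts by zero, and $\fu$ acts on $\on{Sym}(\fn^-)$ by multiplication. The associated graded complex is therefore
\[
\Big(\textstyle\bigwedge\fu^*\otimes\on{Sym}\fu\Big)\otimes\bigwedge(\fn\cap w\fn)^*\otimes\on{Sym}\fv\otimes k_\lambda ,
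\]
with the Koszul differential on the first factor. That factor has cohomology $\det\fu^*$, in degree $\ell(w)$ and of weight $\rho-w\rho$. The weights of $(\fn\cap w\fn)^*$ and of $\fv$ are negatives of roots in $\Phi_+\cap w\Phi_+$. So the cohomology of the associated graded complex has weights
\begin{equation}\label{e:bound}
\lambda+\rho-w\rho-\gamma,\qquad\gamma\in Q_+\cap wQ_+ ,
\end{equation}
and $\gamma=0$ contributes exactly one line, in degree $\ell(w)$.

\emph{Step 3: extremality.} The weight \eqref{e:bound} equals $w\lambda$ exactly when $\gamma=\nu-w\nu$. If $\nu$ is antidominant, then $\nu-w\nu\in-Q_+$. If $\nu$ is dominant, then $\nu-w\nu=w(w^{-1}\nu-\nu)\in-wQ_+$. In either case $\gamma\in Q_+\cap wQ_+$ forces $\gamma=0$, so that $w\nu=\nu$ and $w\in W_J$. Conversely, $\nu-w\nu=0$ for $w\in W_J$. The filtration is finite on each weight space, and the proposition follows.
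\end{proof}

\begin{cor}\label{c:verma}
One has $\End_{\fg\mod^B}(M_\lambda)\simeq k$, and $\Hom_{\fg\mod}(M_\lambda,\dot wM_\lambda)\simeq0$ for $w\notin W_J$.
\end{cor}

\begin{proof}
The first claim is the case $w=e$ of Proposition \ref{p:weights}. For the second, replace $w$ by $w^{-1}$. We must then show the vanishing of
\[
\Hom_{\fg\mod}(\dot wM_\lambda,M_\lambda)\simeq C^*(\on{Ad}_{\dot w}\fb,M_\lambda\otimes k_{-w\lambda}).
\]
This follows from Proposition \ref{p:weights} and the Hochschild--Serre spectral sequence for the ideal $w\fn$.
\end{proof}

\section{The Steinberg module}\label{s:steinberg}

\subsection{A cyclic vector} Let $\psi$ be an associated character, and set
\[
\Delta:=\Av^B(\dot w_J\delta_\psi)\in D(G/N,\psi)^B .
\]

\begin{lem}\label{l:delta}
The object $\Delta$ is compact and $\End_{D(G/N,\psi)^B}(\Delta)\simeq k$. Every object of $D(G/N,\psi)^B$ supported on $P$ has the form $V\otimes\Delta$ with $V\in\Vect$. Moreover $\St_\psi=\langle\Delta\rangle$.
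\end{lem}

\begin{proof}
By Section \ref{sss:cells}(2), the only cell in $P$ which contributes is that of $w_J$. So the objects supported on $P$ form a copy of $\Vect$, in which $\Delta$ is a line. As $P$ is closed in $G$, the inclusion of this subcategory has a continuous right adjoint. This proves all but the last claim.

The object $\dot w_J\delta_\psi$ is $N_P$-equivariant, since $N_P$ is normal in $P$ and $\psi$ is trivial on it. Hence the object underlying $\Delta$ is $k_{B_L}\star\dot w_J\delta_\psi$. If $u$ is minimal in $uW_J$, then $\dot uB_L\dot u^{-1}\subset B$, and so
\[
k_B\star\dot u\Delta\simeq k_B\star k_{\dot uB_L\dot u^{-1}}\star\dot u\dot w_J\delta_\psi\simeq H^*_{\mathrm{dR}}(B_L)\otimes\big(k_B\star\dot u\dot w_J\delta_\psi\big).
\]
Thus $\Av^B(\dot u\dot w_J\delta_\psi)$ is a summand of an object of $\langle\Delta\rangle$. By Section \ref{sss:cells}(2), $\langle\Delta\rangle$ contains all $B$-equivariant objects.
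\end{proof}

In particular, by Lemma \ref{l:cyclic}, the inclusion $i$ of $\St_\psi$ has a continuous equivariant right adjoint $p$, as the definition in Section \ref{sss:defs} requires.

\subsection{Steinberg--Whittaker invariants}

\begin{pro}\label{p:sw}
For any $D(G)$-module $\sC$, one has $\sC^{N,\psi,\s}=\sC^{N,\psi}\cap\sC^\gen$.
\end{pro}

\begin{proof}
Let $X\in\sC^{N,\psi}$ correspond to the equivariant functor $F\colon D(G/N,-\psi)\to\sC$. By definition, $X$ lies in $\sC^{N,\psi,\s}$ if and only if $Fip\to F$ is an isomorphism, that is, $F$ kills the right orthogonal of $\St_{-\psi}$.

If so, then $X=F(ip\,\delta_{-\psi})$ lies in $\sC^\gen$. Conversely, if $X\in\sC^\gen$, then $F$ takes values in $\sC^\gen$. By Corollary \ref{c:orth}, it sends the right orthogonal of $\St_{-\psi}$ into the right orthogonal of $\sC^\gen$, and hence to zero.
\end{proof}

\begin{cor}\label{c:leftright}
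One has $D(G/N,\psi,\s)=\St_\psi$ inside $D(G/N,\psi)$.
\end{cor}

\begin{proof}
The subcategory $D(G)^\gen$ is the same for the left and right actions, as both are generated by the objects $\sG_1\star k_B\star\sG_2$. Proposition \ref{p:sw} for the right action gives
\[
D(G/N,\psi,\s)=D(G/N,\psi)\cap D(G)^\gen .
\]
The inclusion $D(G/N,\psi)\subset D(G)$ and its averaging retraction are equivariant for the left action. So this intersection is $D(G/N,\psi)^\gen=\St_\psi$.
\end{proof}

\begin{re}
In \cite[\S7]{CD} the Steinberg--Whittaker invariants are also described as $(\sC^{N_P})^{N_L,\psi,\s}$. This agrees with Section \ref{sss:defs}. Indeed, inducing the colocalization onto the Steinberg module of $L$ from $P$ to $G$ gives a colocalization of $D(G/N,\psi)$ onto $\langle\Delta\rangle$, and this is $\St_\psi$ by Lemma \ref{l:delta}.
\end{re}

\section{Localization}\label{s:loc}

Let $\lambda$ be the extremal weight of $\chi$, and let $\psi$ be associated to $\chi$.

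\subsection{The functor}

\subsubsection{} Fix a positive definite rational form on the characters of $T$, invariant under the finite Weyl group. In case (ii), take the dual of the basic form. On weights of the same level as $\lambda$, the polynomial $\mu\mapsto|\mu-\lambda|^2$ is invariant under the dot action of $W_J$, since $W_J$ fixes $\lambda$. By the Harish-Chandra isomorphism, there is a unique central element $\zeta$ of the enveloping algebra of $\fl$ (with $\mathbf1$ set to $1$) such that
\[
\zeta\text{ acts on }M^L_\mu\text{ by }|\mu-\lambda|^2 .
\]
For integral $\mu$, this scalar vanishes only if $\mu=\lambda$.

Let $Y$ be the $\fl$-module induced from the one dimensional $(N_L,-\psi)$-equivariant $\fn_L$-module, and set
\[
Y_\lambda:=\on{fib}\big(Y\to Y[\zeta^{-1}]\big).
\]
Then $\pind Y_\lambda$ is $(N,-\psi)$-equivariant. It therefore determines an equivariant functor
\[
\Gamma\colon D(G/N,\psi)\to\fg\mod,\qquad\Gamma(\delta_\psi)=\pind Y_\lambda .
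\]

\begin{lem}\label{l:image}
One has $\Gamma(\Delta)\simeq M_\lambda[-r]$ in $\fg\mod^B$, where $r=\dim B_L$.
\end{lem}

\begin{proof}
By the equivariance of $\Gamma$ and $\pind$, we have $\Gamma(\Delta)\simeq\pind X$, where $X=\Av^{B_L}(\dot w_JY_\lambda)$. So it suffices to show that $X\simeq M^L_\lambda[-r]$.

The module $\dot w_JY$ is induced from a character of $\fn_L^-$, so it is free of rank one over $U(\fb_L)$. Hence for every $\mu$,
\[
\Hom_{\fl\mod}(M^L_\mu,\dot w_JY)\simeq C^*(\fb_L,\dot w_JY\otimes k_{-\mu})\simeq k[-r].
\]
The element $\zeta$ is central and fixed by $\dot w_J$, and it acts on this line by $|\mu-\lambda|^2$. As $M^L_\mu$ is compact, we obtain
\[
\Hom_{\fl\mod^{B_L}}(M^L_\mu,X)\simeq\Hom_{\fl\mod}(M^L_\mu,\dot w_JY_\lambda)\simeq
\begin{cases}k[-r]&\mu=\lambda,\\0&\mu\ne\lambda.\end{cases}
\]
The same formula holds with $M^L_\lambda[-r]$ in place of $X$. For $\mu\neq\lambda$, this is because $\zeta$ acts on the complex both by zero and invertibly. For $\mu=\lambda$, the $\lambda$ weight space of $\bigwedge\fn_L^*\otimes M^L_\lambda$ is the highest weight line. So a nonzero map $M^L_\lambda[-r]\to X$ induces an isomorphism on maps from every Verma module. Since these generate $\fl\mod^{B_L}$, it is an isomorphism.
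\end{proof}

\subsection{The localization theorem}

\begin{proof}[Proof of Theorem \ref{t:loc}]
By Corollary \ref{c:leftright} and Lemma \ref{l:delta}, we have $D(G/N,\psi,\s)=\langle\Delta\rangle$. By Lemmas \ref{l:orbit} and \ref{l:image}, we have $\fg\mod_\chi=\langle\Gamma\Delta\rangle$. Both $\Delta$ and $\Gamma\Delta$ are compact as $B$-equivariant objects. By Proposition \ref{p:criterion}, it remains to see that
\begin{equation}\label{e:final}
\Hom_{D(G/N,\psi)}(\Delta,\dot w\Delta)\to\Hom_{\fg\mod}(\Gamma\Delta,\dot w\Gamma\Delta)
\end{equation}
is an isomorphism for each $w\in W$.

If $w\notin W_J$, the source vanishes, since $\Delta$ and $\dot w\Delta$ are supported on the disjoint closed subsets $P$ and $\dot wP$. The target vanishes by Corollary \ref{c:verma}.

If $w\in W_J$, then $\Av^B(\dot w\Delta)$ is supported on $P$, and so is $V\otimes\Delta$ for some $V\in\Vect$. By adjunction and compactness, \eqref{e:final} is the tensor product of $V$ with the unital map
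\[
\End_{D(G/N,\psi)^B}(\Delta)\to\End_{\fg\mod^B}(\Gamma\Delta).
\]
Both algebras are $k$, by Lemma \ref{l:delta} and Corollary \ref{c:verma}.
\end{proof}

\begin{re}
The equivalence does not depend on the quadratic form. Given a second element $\zeta'$, the object $\on{fib}(Y_\lambda\to Y_\lambda[\zeta'^{-1}])$ maps to both versions of $Y_\lambda$. The resulting maps of equivariant functors are isomorphisms on $\Delta$, as $\zeta$ and $\zeta'$ kill $M^L_\lambda$. Hence they are isomorphisms on $\St_\psi$.
\end{re}

\section{Affine Harish-Chandra bimodules}\label{s:bimod}

\subsection{Bimodules as intertwiners} For an orbit $\chi$ with extremal weight $\lambda$, write $\chi^*$ for the orbit with extremal weight $-\lambda-2\rho$. It has the same set $J$, and hence the same associated characters. By Section \ref{sss:duality} and Lemma \ref{l:cyclic}(2), semi-infinite homology identifies $\fg\mod_\chi$ with the dual of $\fg\mod_{\chi^*}$. Therefore
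\begin{equation}\label{e:intertw}
\HCh_{\chi,\phi}\simeq\Hom_G(\fg\mod_{\chi^*},\fg\mod_\phi).
\end{equation}
The semi-infinite tensor product $\HCh_{\chi,\phi}\otimes\HCh_{\phi^*,\theta}\to\HCh_{\chi,\theta}$ is contraction along this duality. So \eqref{e:intertw} carries it to composition of functors.

\subsection{Blocks and Hecke categories}

\begin{proof}[Proof of Theorem \ref{t:hch}]
The characters $-\psi$ and $-\omega$ are associated to $\chi^*$ and $\phi$. Theorem \ref{t:loc} and Corollary \ref{c:leftright} give
\[
\fg\mod_{\chi^*}\simeq\St_{-\psi}\qquad\text{and}\qquad\fg\mod_\phi\simeq\St_{-\omega}=D(G/N,-\omega,\s).
\]
Substituting the first equivalence into \eqref{e:intertw} yields
\[
\HCh_{\chi,\phi}\simeq\Hom_G(\St_{-\psi},\fg\mod_\phi)=\fg\mod_\phi^{N,\psi,\s}=\fg\mod_\phi^{N,\psi}.
\]
The last equality is Proposition \ref{p:sw}, since $\fg\mod_\phi$ is generated by a $B$-equivariant object. Substituting both equivalences yields
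\[
\HCh_{\chi,\phi}\simeq\Hom_G(\St_{-\psi},\St_{-\omega})=D\big((N,\psi,\s)\backslash G/(N,-\omega,\s)\big).
\]

Finally, use the same associated character for each orbit and its dual, for example the one given by the pinning. The equivalence $\HCh_{\chi,\phi}\simeq\Hom_G(\St_{-\psi},\St_{-\omega})$ then carries the semi-infinite tensor product to composition. The embedding of the target into
\[
\Hom_G\big(D(G/N,-\psi),D(G/N,-\omega)\big)\simeq D\big((N,\psi)\backslash G/(N,-\omega)\big)
\]
is $F\mapsto iFp$. It respects composition because $pi\simeq\on{id}$, and composition of such functors is convolution of their kernels. In particular, the equivalence is monoidal for $\phi=\chi^*$.
\end{proof}

\end{document}
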